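# Exact second-harmonic response of the extended Falicov-Kimball model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the second-harmonic susceptibility of the Falicov-Kimball model, extended by $f$-electron hopping, without a mean-field approximation. An exact sum rule equates its spectral weight to a weighted average of the $d$-$f$ coherence. For mirror-symmetric bands, at any repulsion and any valence, we prove that second-harmonic generation occurs if and only if the coherence is nonzero, and that the weight lies between two constant multiples of the coherence. For arbitrary bands at strong coupling we find the line shape with a controlled error. Combined with a recent theorem on the Hubbard model, these results establish second-harmonic generation in a purely electronic ferroelectric in two or more dimensions.

---

The Falicov-Kimball (FK) model [1] describes $d$- and $f$-electrons that repel each other on the same site. Portengen, Östreich, and Sham [2] found that its self-consistent mean-field (SCMF) solution is ferroelectric, with a second-harmonic susceptibility proportional to the built-in $d$-$f$ coherence $\Delta$. They proposed second-harmonic generation (SHG) as a test of coherence in mixed-valent compounds. Later work concentrated on whether the coherence exists. For a flat, unhybridized $f$-level, local conservation of the $f$-occupation forbids it at positive temperature [3], and its presence in the ground state has been disputed [4]. Batista [5] showed by a strong-coupling expansion that $f$-electron hopping restores it.

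The test itself has, to our knowledge, been examined only within mean-field theory [2,6]. Symmetry does not settle it. Broken inversion symmetry permits SHG but does not guarantee it. Conversely, a condensate of three-exciton complexes could generate a second harmonic with $\Delta=0$. General sum rules for nonlinear response are known [7,8], but they leave equal-time commutators whose sign and size are undetermined. We report here a proof that the test is exact for a family of interacting models, together with the strong-coupling spectrum for general bands.

We take spinless electrons on a periodic $\nu$-dimensional cubic lattice of $N=L^\nu$ sites, with

$$
H=\sum_{\bf k}\left[\varepsilon_{\bf k}d^\dagger_{\bf k}d_{\bf k}+\varepsilon^f_{\bf k}f^\dagger_{\bf k}f_{\bf k}+(V_{\bf k}d^\dagger_{\bf k}f_{\bf k}+{\rm h.c.})\right]+U\sum_x(n^d_x-\tfrac12)(n^f_x-\tfrac12)-hX. \tag{1}
$$

Here $U>0$, $X=\sum_xX_x$, and $X_x=d^\dagger_xf_x+f^\dagger_xd_x$. Energies are measured from the chemical potential. The real-space amplitudes are real and of finite range, the bands are even in $\bf k$, and $V_{\bf k}$ is odd and therefore imaginary. The model of Ref. [2] has constant $\varepsilon^f_{\bf k}$. As in that work, light couples only to the interband polarization $\mu X/\Omega$, where $\Omega$ is the volume. The static bias $0<h\le U$ selects the direction of polarization.

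Brackets denote the Gibbs state at inverse temperature $\beta$, with $\beta\to\infty$ allowed. The coherence is

$$
m=\frac{2\Delta}{U}=\frac1N\sum_{\bf k}m_{\bf k},\qquad m_{\bf k}=\langle d^\dagger_{\bf k}f_{\bf k}+f^\dagger_{\bf k}d_{\bf k}\rangle .
$$

We also need

$$
B_{\bf k}=\tfrac14(\varepsilon_{\bf k}-\varepsilon^f_{\bf k})^2+|V_{\bf k}|^2,\qquad \bar B=\frac1N\sum_{\bf k}B_{\bf k},\qquad S=\frac1N\sum_{\bf k}B_{\bf k}m_{\bf k}.
$$

At photon energy $\omega$ and damping $\gamma$, the susceptibility is $\chi^{(2)}(2\omega,\omega,\omega)=(N\mu^3/\Omega)\chi(z)$, with $z=\omega+i\gamma$. Writing $\mathcal L=[H,\,\cdot\,]$, the Kubo formula reads

$$
\chi(z)=\frac1N\big\langle[X,R(z)[X,R(2z)X]]\big\rangle,\qquad R(z)=(z+\mathcal L)^{-1}=-i\int_0^\infty e^{izs}e^{is\mathcal L}\,ds. \tag{2}
$$

By a *zero-bias limit* we mean any sequence with $L\to\infty$ and $h\to0$ along which $m$, $S$, and $\chi$ converge. The bounds below make $\chi$ locally bounded in the upper half plane, so such sequences exist and the limit is analytic. Taking $L\to\infty$ before $h\to0$ gives the spontaneous coherence. Our results are the following.

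**(I) Sum rule.** For any bands and any $\gamma>0$, uniformly in $L$, $\beta$, $h$, and ${\rm Im}\,z\ge\gamma$,

$$
\chi(z)=-\frac{6S}{z^4}+O(|z|^{-5}),\qquad 
{\rm P}\!\!\int_{-\infty}^{\infty}(\omega+i\gamma)^3\chi(\omega+i\gamma)\,d\omega=6\pi iS. \tag{3}
$$

**(II) SHG is equivalent to coherence.** Let $V_{\bf k}=0$ and $\varepsilon^f_{\bf k}=-\varepsilon_{\bf k}\not\equiv0$. We call these mirror bands. Let $\varepsilon(x)$ be the real-space amplitudes of $\varepsilon_{\bf k}$, and put $W=\sum_x|\varepsilon(x)|$. The on-site amplitude $\varepsilon(0)$, which tunes the valence, is arbitrary. For every $U>0$ and $\beta\ge1/U$, in every zero-bias limit,

$$
\left[\frac{\bar BU}{6W(2W+3U)}\right]^2m\;\le\;S\;\le\;W^2m. \tag{4}
$$

If $m=0$, then $\chi$ vanishes identically. If $m>0$, then for each $\gamma>0$ the function $\chi(\omega+i\gamma)$ vanishes at no more than finitely many frequencies.

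**(III) Line shape.** For any bands and hybridization, let all one-electron amplitudes, including the on-site energies, be at most $t\le U$ in magnitude. Let $\beta\ge1/t$, $h\le t^2/U$, and ${\rm Im}\,z\ge t$. Put $\delta=\min\{U,{\rm dist}(z,\tfrac12U\mathbb Z)\}$. Then

$$
\left|\chi(z)+\frac{24\,\bar B\,m}{(U^2-z^2)(U^2-4z^2)}\right|\le\frac{C\,t^3}{|z|^3\delta^2}, \tag{5}
$$

where $C$ depends only on $\nu$ and the range of the amplitudes.

**(IV) Existence.** Let $\nu\ge2$, $V_{\bf k}=0$, and $\varepsilon_{\bf k}=-\varepsilon^f_{\bf k}=-2t\sum_i\cos k_i$. For all sufficiently large $U/t$, the ground state has spontaneous coherence $m\ge0.05$. It therefore generates a second harmonic, which obeys Eqs. (3)–(5) with $\bar B=2\nu t^2$.

We begin with an identity that underlies both (I) and (III). Define $J=[H,X]$ and $K=[X,J]$. The interaction commutes with $X$, because it depends only on $n^d_x+n^f_x$. In terms of $\psi=(d,f)^T$, the one-electron part of $H$ is $\sum_{\bf k}\psi^\dagger_{\bf k}(b_0-h\sigma_1+b_2\sigma_2+b_3\sigma_3)\psi_{\bf k}$, where $b_2^2+b_3^2=B_{\bf k}$. The Pauli algebra gives

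$$
J=2i\sum_{\bf k}\psi^\dagger_{\bf k}(b_3\sigma_2-b_2\sigma_3)\psi_{\bf k},\qquad K=-4\sum_{\bf k}\psi^\dagger_{\bf k}(b_2\sigma_2+b_3\sigma_3)\psi_{\bf k},
$$

$$
[X,K]=4J,\qquad \langle[J,K]\rangle=16NS. \tag{6}
$$

Write $\mathcal X=[X,\cdot\,]$, $\mathcal J=[J,\cdot\,]$, $R_1=R(z)$, and $R_2=R(2z)$. We use three facts:

- $\mathcal XR=R\mathcal X+R\mathcal JR$, because $[\mathcal L,\mathcal X]=\mathcal J$.
- $\langle R(z)O\rangle=\langle O\rangle/z$ and $\langle J\rangle=0$, because the state is stationary.
- $R_1R_2=(R_1-R_2)/z$.

With $Y=K+\mathcal JR_2J$ we have $\mathcal XR_2J=R_2Y$. Since $R_2X=(X-R_2J)/2z$, it follows that

$$
N\chi=-\frac{\langle\mathcal X(R_1-R_2)Y\rangle}{2z^2}
=-\frac1{2z^3}\Big\langle\tfrac12\mathcal XY+\mathcal JR_1Y-\tfrac12\mathcal JR_2Y\Big\rangle .
$$

Substituting $\mathcal XY=4J+[K,R_2J]+\mathcal JR_2Y$ yields

$$
\chi(z)=-\frac1{2Nz^3}\Big\langle[J,R_1K]+\tfrac12[K,R_2J]+[J,R_1[J,R_2J]]\Big\rangle . \tag{7}
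$$

To estimate Eq. (7) uniformly in the volume, consider operators $O_i$ that are sums of translates of a number-conserving local term of norm $o_i$. We call $o_i$ the strength of $O_i$. The Lieb-Robinson bounds for lattice fermions [9] give

$$
\begin{aligned}
\|[O_1,e^{is\mathcal L}O_2]\|&\le CNo_1o_2(1+\lambda|s|)^\nu,\\
\|[O_1,e^{is\mathcal L}[O_2,e^{is'\mathcal L}O_3]]\|&\le CNo_1o_2o_3(1+\lambda|s|+\lambda|s'|)^{2\nu}.
\end{aligned} \tag{8}
$$

Here $\lambda$ is any bound on the intersite amplitudes; on-site terms do not affect the velocity. At fixed times, the lattice sums in these commutators converge uniformly in $L$. By Eq. (2), each resolvent in such an expression costs a factor $C/\gamma$ when ${\rm Im}\,z\ge\gamma$, with $C$ depending on $\lambda/\gamma$.

This can be sharpened by splitting $H=H_0+T$, with $T$ of strength at most $\lambda$. We use two splittings.

- For (I), take $H_0=0$ and $\delta=|z|$.
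- For (III), take $H_0$ to be the interaction, with $\lambda=Ct$, $\gamma=t$, and $\delta$ as in Eq. (5). On number-conserving operators, $[H_0,\cdot\,]=U[D,\cdot\,]$ with $D=\sum_xn^d_xn^f_x$, so its eigenvalues lie in $U\mathbb Z$.

In both cases $\delta\ge\gamma$. The resolvent $R_0$ of $[H_0,\cdot\,]$, at $z$ or $2z$, preserves supports and multiplies strengths by at most $C/\delta$. Moreover,

$$
RO=R_0O-R[T,R_0O]. \tag{9}
$$

For resolvents at $z$ or $2z$ we then have

$$
\|[O_1,RO_2]\|\le\frac{CNo_1o_2}{\delta},\qquad \|[O_1,R[O_2,RO_3]]\|\le\frac{CNo_1o_2o_3}{\delta^2}. \tag{10}
$$

The first bound follows from one use of Eq. (9), since $\lambda/\gamma\delta\le C/\delta$. For the second, apply Eq. (9) twice to the inner resolvent. The two local terms are covered by the first bound, and the remainder costs $\lambda^2/\gamma^2\delta^2$.

Result (I) now follows from the first splitting. By Eqs. (6), (9), and (10), the expectation in Eq. (7) equals

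$$
16NS\left(\frac1z-\frac1{4z}\right)+O(N|z|^{-2}),
$$

which gives the asymptotic form in Eq. (3). The function $z^3\chi+6S/z$ is analytic and $O(|z|^{-2})$ for ${\rm Im}\,z\ge\gamma$. Its integral along ${\rm Im}\,z=\gamma$ therefore vanishes, which gives the sum rule.

We next prove (II). The first ingredient is Lieb's spin-reflection positivity [10]. Let $c_x$ be spinless fermion operators, represented by real matrices, with $n_x=c^\dagger_xc_x$ and parity $\Pi$. The operators

$$
d_x=\Pi c_x\otimes1,\qquad f_x=\Pi\otimes c^\dagger_x
$$

satisfy the canonical anticommutation relations, and $d^\dagger_xf_y=c^\dagger_x\otimes c^\dagger_y$. Put $a_x=c_x\otimes c_x$. For mirror bands, up to a constant,

$$
H=\Xi\otimes1+1\otimes\Xi-U\sum_xa^\dagger_xa_x-h\sum_x(a^\dagger_x+a_x), \tag{11}
$$

where $\Xi=\sum_{x,y}\varepsilon(x-y)c^\dagger_xc_y+\tfrac U2\sum_xn_x$. Note that $a_x^\dagger a_x=n_x\otimes n_x$ and $X_x=a_x+a_x^\dagger$.

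Expand $e^{-\tau H}$ in powers of $U$ and $h$ at fixed $\Xi$. Every vertex has a positive coefficient and acts by the same real matrix on both factors. With $O(\tau)=e^{\tau H}Oe^{-\tau H}$ and $0\le\tau\le\beta$, we obtain

$$
\langle(A_1\otimes A_2)(\tau)\,(A_3\otimes A_4)\rangle=\int d\rho\;{\rm Tr}(wA_1w'A_3)\,{\rm Tr}(wA_2w'A_4),
$$

where $\rho$ is a positive measure on pairs of real matrices $w,w'$.

This has two consequences. First, $\langle A\otimes\bar A\rangle\ge0$ for any matrix $A$, where the bar denotes complex conjugation. Taking $A=c^\dagger_{\bf k}$ shows that $m_{\bf k}\ge0$, and the upper bound in Eq. (4) follows. Second, for real $A_i$ the Schwarz inequality gives

$$
|\langle(A_1\otimes A_2)(\tau)(A_3\otimes A_4)\rangle|^2\le\langle(A_1\otimes A_1)(\tau)(A_3\otimes A_3)\rangle\,\langle(A_2\otimes A_2)(\tau)(A_4\otimes A_4)\rangle . \tag{12}
$$

The second ingredient is a bound on three-exciton correlations. Let each of $\alpha_1,\alpha_2,\alpha_3$ be an operator $a_x$ or $a^\dagger_x$, at any sites, and let $\beta\ge\tau_1\ge\tau_2\ge\tau_3\ge0$. We claim that

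$$
0\le\langle\alpha_1(\tau_1)\alpha_2(\tau_2)\alpha_3(\tau_3)\rangle\le\tfrac92\,m. \tag{13}
$$

We derive this from a Lee-Yang property, in the spirit of Newman's inequalities for ferromagnets [11]. A stability property of this kind was obtained for the Hubbard model by Mishra and Senthilkumar in the proof of Lemma 2.3 of Ref. [12]. We give a short proof of the form needed here. Call a polynomial *stable* if it is nonzero whenever all its variables have positive real part.

Consider the trace of an ordered product of free propagators $e^{-\eta\Xi}\otimes e^{-\eta\Xi}$ and factors $1+y_i\,g_i\otimes g_i$, where each $g_i$ is some $c_x$ or $c^\dagger_x$. Let $\Gamma$ be the real antisymmetric matrix whose entries for $i<j$ are the free contractions of $g_i$ and $g_j$. Let $Z_0={\rm Tr}\,e^{-\beta\Xi}$. By Wick's theorem the trace is

$$
Z_0^2\sum_I({\rm Pf}\,\Gamma_I)^2\prod_{i\in I}y_i=Z_0^2\sum_I\det\Gamma_I\prod_{i\in I}y_i=Z_0^2\det[1+{\rm diag}(y)\Gamma],
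$$

where $I$ runs over subsets of the factors and odd subsets contribute zero. This polynomial is stable, because ${\rm diag}(1/y)+\Gamma$ has a positive definite Hermitian part.

To include the interaction we use the Lieb-Sokal lemma [13]: if $p$ and $q$ are stable, then $q(\partial)p$ is stable or identically zero. The polynomial $1+\eta Uyy'$ is stable, and

$$
(1+\eta U\partial_y\partial_{y'})(1+ya^\dagger_x)(1+y'a_x)\big|_{y=y'=0}=1+\eta Ua^\dagger_xa_x .
$$

By Hurwitz's theorem, setting $y=y'=0$ also leaves a polynomial that is stable or identically zero. The second alternative never occurs, because the constant term is positive. The bias is included through factors $(1+\eta ha^\dagger_x)(1+\eta ha_x)$.

Now insert three further factors $1+s\alpha_i$ at the times $\tau_i$, and take the Trotter limit $\eta\to0$. A last use of Hurwitz's theorem shows that

$$
\Big\langle\prod_{i=1}^3[1+s\,\alpha_i(\tau_i)]\Big\rangle=1+e_1s+e_2s^2+e_3s^3
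$$

has no zero with ${\rm Re}\,s>0$. This real polynomial therefore equals $\prod_i(1+r_is)$ with ${\rm Re}\,r_i\ge0$, where the $r_i$ are all real or include a conjugate pair. Hence

$$
e_3=r_1r_2r_3\ge0,\qquad e_1e_2-e_3=(r_1+r_2)(r_1+r_3)(r_2+r_3)\ge0 .
$$

We have $e_1=3m/2$, and $e_2\le3$ by Hölder's inequality. This proves Eq. (13).

The lower bound in Eq. (4) comes from an anomalous Green function. Put $u_d=\sum_x\varepsilon(x)d_x$, $u_f=\sum_x\varepsilon(x)f_x$, and $u=\sum_x\varepsilon(x)c_x$. Define

$$
F(\tau)=\langle u_d^\dagger(\tau)\,u_f\rangle,\qquad\text{so that}\qquad F(0)=S/2 .
$$

We bound $F$, its slope, and its curvature in turn.

In the tensor representation, $u_d^\dagger=u^\dagger\Pi\otimes1$ and $u_f=\Pi\otimes u^\dagger$. The operator $\Pi\otimes\Pi$ commutes with $H$ and squares to one. Both factors on the right of Eq. (12) therefore equal $F(0)$, and

$$
|F(\tau)|\le S/2\qquad(0\le\tau\le\beta). \tag{14}
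$$

The equations of motion are

$$
\begin{aligned}
[H,d^\dagger_x]&=\sum_y\varepsilon(x-y)d^\dagger_y+\tfrac U2d^\dagger_x-U\,c^\dagger_x\Pi\otimes n_x-hf^\dagger_x,\\
[H,f_x]&=\sum_y\varepsilon(x-y)f_y+\tfrac U2f_x-U\,n_x\Pi\otimes c^\dagger_x+hd_x .
\end{aligned}
$$

They imply $\{[H,d^\dagger_x],f_y\}=-\delta_{xy}(Ud^\dagger_xf_x+h)$. Since $\sum_x\varepsilon(x)^2=\bar B$,

$$
F'(0)+F'(\beta)=\langle\{[H,u_d^\dagger],u_f\}\rangle=-\bar B\,(Um/2+h).
$$

Thus $|F'|\ge\bar BUm/4$ at one end of the interval $[0,\beta]$.

Next, $F''(\tau)=-\langle[H,u_d^\dagger](\tau)\,[H,u_f]\rangle$. Apart from terms of order $h$, this is a combination of correlations

$$
\langle(c^\dagger_x\Pi\otimes A)(\tau)\,(A'\Pi\otimes c^\dagger_y)\rangle,\qquad A\in\{1,n_x\},\quad A'\in\{1,n_y\}.
$$

The absolute values of the coefficients sum to at most $W^2(W+3U/2)^2$. By Eq. (12), the square of each correlation is at most

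$$
\langle a^\dagger_x(\tau)(A'\otimes A')\rangle\,\langle(A\otimes A)(\tau)a^\dagger_y\rangle .
$$

Because $n\otimes n=a^\dagger a$, each factor either equals $m/2$ or is bounded by Eq. (13). Hence

$$
|F''|\le\kappa m+O(h),\qquad\kappa=\tfrac98W^2(2W+3U)^2 .
$$

Expand $F$ from the end with the large slope, over an interval of length $\tau$. With Eq. (14) this gives

$$
S\ge\tfrac14\bar BUm\,\tau-\tfrac12[\kappa m+O(h)]\,\tau^2 .
$$

Choose $\tau=\bar BU/4\kappa$. This is less than $1/U\le\beta$, because $\bar B\le W^2$. Letting $h\to0$ gives the lower bound in Eq. (4).

If $m>0$, it follows that $S>0$. By Eq. (3), the zeros of $\chi$ with ${\rm Im}\,z\ge\gamma$ then lie in a compact set. Since $\chi$ is analytic, they are finite in number.

Suppose instead that $m\to0$. For fixed sites consider

$$
G(\zeta_1,\zeta_2)=\langle X_x(\zeta_1+\zeta_2)X_y(\zeta_2)X_{y'}\rangle
$$

on the closed tube ${\rm Re}\,\zeta_i\ge0$, ${\rm Re}(\zeta_1+\zeta_2)\le1/U$. Hölder's inequality bounds $G$ by 1 and its first derivatives by $\|[H,X_x]\|$, uniformly along the sequence. Every subsequence therefore has a further subsequence converging to a function that is continuous on the tube and analytic inside it.

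At real points of the tube, Eq. (13) gives $0\le G\le36m$. Every such limit thus vanishes identically, including at imaginary $\zeta_i$. All real-time three-point functions of the $X_x$ therefore tend to zero. Equation (8) permits dominated convergence in the lattice sums and time integrals of Eq. (2), so $\chi(z)\to0$. This completes the proof of (II).

We turn to (III), using the second splitting. The interaction equals $\frac U2\sum_x(n^d_x+n^f_x-1)^2$ up to a constant. Compare the free energy with that of a state having one electron on each site. Since $\|T\|\le CtN$ and the entropy is at most $N\ln4$,

$$
\langle(n^d_x+n^f_x-1)^2\rangle\le Ct/U. \tag{15}
$$

As in the usual strong-coupling expansion [14], decompose a number-conserving local operator as $O=\sum_nO_{(n)}$, with $[D,O_{(n)}]=nO_{(n)}$. Stationarity gives $nU\langle O_{(n)}\rangle=-\langle[T,O_{(n)}]\rangle$. The part $O_{(0)}$ commutes with the projector $P$ onto single occupancy of every site in its support. Together with Eq. (15), these facts give

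$$
|\langle O_{(n)}\rangle|\le C\|O\|\frac tU\quad(n\ne0),\qquad|\langle O\rangle-\langle POP\rangle|\le C\|O\|\frac tU. \tag{16}
$$

For $x\ne y$ we have $P\psi^\dagger_x\sigma_1\psi_yP=0$. Therefore

$$
S=\bar Bm+O(t^3/U),\qquad\frac1N\sum_{\bf k}b_3m_{\bf k}=\bar b_3m+O(t^2/U),
$$

where $\bar b_3$ is the average of $b_3$ over $\bf k$. Stationarity of $\sum_x\psi^\dagger_x\sigma_2\psi_x$ shows that $|N^{-1}\sum_{\bf k}b_3m_{\bf k}|\le h$. Hence $\bar b_3m=O(t^2/U)$.

The operators $J$ and $K$ have strength $O(t)$ and components $n=0,\pm1$. Put $M_{nn'}=\langle[J_{(n)},K_{(n')}]\rangle/N$. By Eq. (16), $M_{nn'}=O(t^3/U)$ if $n+n'\ne0$. The intersite parts of $J_{(0)}$ and $K_{(0)}$ annihilate singly occupied states, so only the on-site parts contribute to $M_{00}$ at leading order:

$$
M_{00}=16\bar b_3^2m+O(t^3/U)=O(t^3/U).
$$

The two remaining coefficients, $M_{1,-1}$ and $M_{-1,1}$, are complex conjugates, because $J^\dagger=-J$ and $K^\dagger=K$. They are also real, because $H$ and $X$ are real matrices. The sum of all the coefficients is $16S$ by Eq. (6), so

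$$
M_{1,-1}=M_{-1,1}=8\bar Bm+O(t^3/U).
$$

By Eqs. (9) and (10), dropping the last term of Eq. (7) and replacing $R$ by $R_0$ in the other two changes the expectation by $O(Nt^3/\delta^2)$. The errors in $M_{nn'}$ contribute $O(Nt^3/U\delta)$, which is no larger. What remains is

$$
\chi(z)=-\frac{4\bar Bm}{z^3}\left[\frac1{z-U}+\frac1{z+U}-\frac{1/2}{2z-U}-\frac{1/2}{2z+U}\right]+O\!\left(\frac{t^3}{|z|^3\delta^2}\right).
$$

The bracket equals $6z^3/[(z^2-U^2)(4z^2-U^2)]$, which proves Eq. (5).

For (IV), take $L$ even. The substitution $f_x\to(-1)^xf_x$ turns Eq. (1) at $h=0$ into the particle-hole symmetric Hubbard model. It turns $X$ into twice one component of the staggered spin $\bf M$. The half-filled ground state $\Phi$ is a unique singlet [10], and its energy $E_0$ is the minimum over all fillings (Ref. [12], Lemma 2.2).

Mishra and Senthilkumar proved that, for every sufficiently large fixed $U/t$,

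$$
\liminf_{L\to\infty}\,\langle\Phi|{\bf M}^2|\Phi\rangle/N^2\ge0.002 .
$$

This follows from their Theorem 1.1 for $\nu\ge3$, and from their Corollary 1.3 for $\nu=2$. The latter relies on a computer-assisted bound of Chadha *et al.* for the Heisenberg model. By spin-rotation invariance, $\|X\Phi\|^2=\frac43\langle\Phi|{\bf M}^2|\Phi\rangle$, so $\|X\Phi\|\ge0.051N$ for large $L$.

We pass to the biased state by the argument of Ref. [15]. Because $\Phi$ has a definite number of $f$-electrons, odd powers of $X$ have zero expectation in it. The trial state $(\Phi+X\Phi/\|X\Phi\|)/\sqrt2$ is thus normalized and has $\langle X\rangle=\|X\Phi\|$. Its energy at $h=0$ is

$$
E_0+\frac{\langle\Phi|[X,[H,X]]|\Phi\rangle}{4\|X\Phi\|^2}=E_0+O(1/N).
$$

The ground-state energy $E(h)$ therefore satisfies

$$
E_0-hNm\le E(h)\le E_0-h\|X\Phi\|+O(1/N).
$$

Taking $L\to\infty$ and then $h\to0$ gives $m\ge0.05$. The rest of (IV) follows from (I)–(III).

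These results bear on the experiment proposed in Ref. [2]. For $U/4\le|z|\le5U/4$ and $\bar B$ of order $t^2$, the relative error in Eq. (5) is $O(t/m\delta)$. When $t/U$ is small, the formula thus determines both the magnitude and the phase of the signal, and it resolves resonances of two-level form at $\omega=U/2$ and $\omega=U$. The SCMF solution places the resonances at $\Delta=Um/2$ and $2\Delta$, which agrees only when $m$ is close to 1. At strong coupling, a reduction of the coherence by fluctuations lowers the peaks without moving them to leading order. Given $\mu$ and the band parameters, their height measures $m$.

We finally note the limits of the analysis. Results (I) and (III) hold for all bands, including the flat $f$-level of Ref. [2], but they do not show that such a model orders. The equivalence (II) requires mirror bands. The order in (IV) is taken from Ref. [12] and concerns the symmetric valence $n_f=1/2$, where the ferroelectric state is degenerate with orbital order and is selected by the bias. Intraband coupling to light, through which inversion-breaking charge order could also generate a second harmonic, has not been included.

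In conclusion, the link between SHG and built-in coherence survives the exact treatment of the interaction. For mirror bands, each is present precisely when the other is, and the second-harmonic weight is proportional to the coherence within explicit constants. For general bands at strong coupling, the spectrum at photon energies of order $U$ is the coherence multiplied by a known function, up to a controlled error.

---

[1] L. M. Falicov and J. C. Kimball, Phys. Rev. Lett. **22**, 997 (1969).

[2] T. Portengen, Th. Östreich, and L. J. Sham, Phys. Rev. Lett. **76**, 3384 (1996); Phys. Rev. B **54**, 17452 (1996).

[3] V. Subrahmanyam and M. Barma, J. Phys. C **21**, L19 (1988).

[4] G. Czycholl, Phys. Rev. B **59**, 2642 (1999); P. Farkašovský, *ibid.* **59**, 9707 (1999); V. Zlatić, J. K. Freericks, R. Lemański, and G. Czycholl, Philos. Mag. B **81**, 1443 (2001).

[5] C. D. Batista, Phys. Rev. Lett. **89**, 166403 (2002); C. D. Batista, J. E. Gubernatis, J. Bonča, and H. Q. Lin, *ibid.* **92**, 187601 (2004).

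[6] D. Golež, Z. Sun, Y. Murakami, A. Georges, and A. J. Millis, arXiv:2007.09749.

[7] F. Bassani and S. Scandolo, Phys. Rev. B **44**, 8446 (1991); H. Watanabe and M. Oshikawa, arXiv:2003.10390.

[8] B. Bradlyn and P. Abbamonte, arXiv:2404.16144. The coefficient in Eq. (3) is the value, for this model, of the second moment in their general expansion.

[9] B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018); J.-B. Bru and W. de Siqueira Pedra, *Lieb-Robinson Bounds for Multi-Commutators and Applications to Response Theory* (Springer, 2017).

[10] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989). For positive temperature see K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990), and for a pairing field see T. Koma, arXiv:2201.13135.

[11] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[12] A. Mishra and A. Senthilkumar, *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527.

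[13] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[14] A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).

[15] T. A. Kaplan, P. Horsch, and W. von der Linden, J. Phys. Soc. Jpn. **58**, 3894 (1989).
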